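# Stable nonlinear modes near exceptional points of arbitrary order in lattices with $\mathcal{PT}$-symmetric linear part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small-amplitude stationary modes of finite lattices with cubic nonlinearity whose $\mathcal{PT}$-symmetric linear part has an exceptional point of arbitrary order $n$. Generically, the propagation constant of such a mode is shifted by an amount of order $U^{1/n}$, where $U$ is the power. We find the largest shift compatible with stability. It is of order $U^{1/2}$ for $n=2,3,4$, of order $U^{1/3}$ for $n=5$, and of order $U^{1/4}$ for every $n\ge6$. The upper bounds need no symmetry or nondegeneracy of the nonlinearity. Each is attained by an orbitally stable family, and the exponents $1/3$ and $1/4$ are also attained by spectrally stable families in Kerr lattices. As an application, we prove that exactly two families bifurcate from each triple point of the nearest-neighbor quadrimer, and that both are unstable.

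## 1. Introduction

Gain and loss usually prevent a nonlinear system from having stationary modes of adjustable amplitude. Lattices with parity-time ($\mathcal{PT}$) symmetry are a well-known exception [1]. Their modes form continuous families, many of which issue from eigenstates of the linear problem. If the eigenvalue $\tilde b$ is simple, the propagation constant $b$ departs from it by an amount of the order of the power $U$. Such bifurcations were described by formal expansions in [2] and established rigorously in [3, 4].

The balance of gain and loss also produces exceptional points, where the linear operator acquires a Jordan block. A generic perturbation of size $U$ moves the eigenvalue of a block of size $n$ by $U^{1/n}$ [5]. Zezyulin and Konotop [6] constructed formal expansions for nonlinear modes bifurcating from a block of size two. They studied stability numerically and found both stable and unstable families. The fourth-order "triple points" of their quadrimer lay outside their analysis, and all modes computed there were unstable.

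The existence problem at a single block reduces to one scalar equation by the Lyapunov–Schmidt method. We refer to [7] for analytic equations and to [8] for $k$-fold resonances in reversible systems. Nonlinear spectra near exceptional points have also been studied for a Kerr lattice of high order [9] and by catastrophe theory [10]. Instability caused by a double defective eigenvalue of the stability problem was analyzed in [11]. The response of a stable finite-amplitude state to an external parameter, which is a different limit from ours, is treated in [12]. To our knowledge, it has not been determined which fractional laws $b-\tilde b\sim U^{1/r}$ are compatible with stability.

Linear theory suggests an answer. Burke and Overton [13] found the conditions under which a perturbed Jordan block remains stable, and these allow at most a square-root splitting. This answer turns out to be correct for nonlinear modes up to $n=4$ and incorrect for all larger $n$.

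The *first goal* of this paper is to bound the shift of stable modes, for any order of the exceptional point and any cubic nonlinearity. The *second goal* is to show that the bounds are attained. The *third goal* is to settle the bifurcation problem at the triple points of [6].

Section 2 introduces the model and states the main theorem. Section 3 gives a bound valid for any Jordan structure. Section 4 treats a single block, improves the bound for $n\le5$, and applies the results to the quadrimer. Stable families are constructed in Section 5. The Conclusion summarizes the results and their limitations.

## 2. The model and general remarks

As in [6], we consider the system

$$i\dot{\mathbf q}=-H\mathbf q-G(\mathbf q),\qquad G(\mathbf q)=F(\mathbf q)\mathbf q=\Gamma(\bar{\mathbf q},\mathbf q,\mathbf q),\qquad \mathbf q\in\mathbb C^N. \tag{1}$$

The map $\Gamma$ is trilinear and symmetric in its last two arguments. A bar denotes complex conjugation; placed over the symbol of an analytic function, it conjugates the Taylor coefficients. The matrix $H$ is symmetric and commutes with $\mathcal{PT}$, where $\mathcal P$ is a real symmetric involution and $\mathcal T\mathbf q=\bar{\mathbf q}$.

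The $\mathcal{PT}$-invariant vectors form a real $N$-dimensional space $V$, on which $H$ acts as a real matrix. Jordan chains of real eigenvalues can therefore be chosen in $V$. The nonlinearity is *weakly $\mathcal{PT}$ symmetric* [6] if $G(V)\subset V$. The Kerr nonlinearity is $G_j=|q_j|^2q_j$.

A mode is a solution $e^{ibt}\mathbf w$ with real $b$ and $\mathbf w\ne0$. We fix a real eigenvalue $\tilde b$ of $H$ and put $H_0=H-\tilde b$, $\beta=b-\tilde b$ and $U=\|\mathbf w\|^2$. Then

$$(\beta-H_0)\mathbf w=G(\mathbf w). \tag{2}$$

A mode is *small* if $U$ and $|\beta|$ are below a threshold depending on $H$ and $G$. The constants $C,c>0$ also depend only on $H$ and $G$. We write $f\asymp g$ if $cg\le f\le Cg$.

Substituting $\mathbf q=e^{ibt}(\mathbf w+\xi)$ and linearizing gives $\frac{d}{dt}(\xi,\bar\xi)=iL(\xi,\bar\xi)$, where

$$L=\begin{pmatrix}H_0-\beta+A&B\\-\bar B&\beta-\bar H_0-\bar A\end{pmatrix},\qquad A\mathbf v=2\Gamma(\bar{\mathbf w},\mathbf w,\mathbf v),\quad B\mathbf v=\Gamma(\mathbf v,\mathbf w,\mathbf w). \tag{3}$$

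Phase invariance gives $L(\mathbf w,-\bar{\mathbf w})=0$, so zero is always an eigenvalue. The *growth rate* of the mode is

$$\sigma=\max\{-\operatorname{Im}\nu:\ \nu\in\operatorname{spec}L\}\ge0 .$$

The mode is *spectrally stable* if $\sigma=0$. It is *orbitally stable* if solutions starting sufficiently close to $\mathbf w$ remain close to the circle $\{e^{i\theta}\mathbf w\}$ for all $t>0$. Once the phase is factored out, a mode is an equilibrium, so $\sigma>0$ excludes orbital stability.

Define

$$r_1=1,\qquad r_2=r_3=r_4=2,\qquad r_5=3,\qquad r_n=4\quad(n\ge6). \tag{4}$$

**Theorem.** *Let $n$ be the size of the largest Jordan block of the real eigenvalue $\tilde b$. If $n\in\{3,4,5\}$, assume that this is its only block.*

*(i) For every nonlinearity in (1), all small modes satisfy*

$$|b-\tilde b|\le C\,(U^{1/r_n}+\sigma). \tag{5}$$

*(ii) If the spectrum of $H$ is real, there is a weakly $\mathcal{PT}$-symmetric nonlinearity for which a family of orbitally stable modes bifurcates from $\tilde b$ with $|b-\tilde b|\asymp U^{1/r_n}$.*

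*(iii) For $n=5$ and for $n=6$ there is a matrix $H$ for which the Kerr nonlinearity supports a spectrally stable family with $|b-\tilde b|\asymp U^{1/r_n}$.*

Reality of the spectrum in (ii) is necessary. Nonreal eigenvalues of $H$ come in conjugate pairs and destabilize every small mode.

## 3. Bounds for an eigenvalue with arbitrary Jordan structure

Since $\|(\beta-H_0)^{-1}\|\le C|\beta|^{-n}$ for small $\beta\neq0$, Eq. (2) gives $|\beta|^n\le CU$. This proves (5) for $n=1,2$. The next proposition proves it for all $n\ge6$. Its proof uses power sums of eigenvalues, in the spirit of the conditions on the characteristic polynomial in [13]. The additional ingredient is the zero eigenvalue of $L$.

**Proposition 1.** *Whatever the Jordan structure of $\tilde b$, all small modes satisfy*

$$\beta^4\le C(U+\sigma^4). \tag{6}$$

**Proof of Proposition 1.** Let $n_a$ be the algebraic multiplicity of $\tilde b$. Fix a closed disc centered at zero that contains no nonzero eigenvalue of $H_0$ or $-\bar H_0$. For a small mode it contains exactly $2n_a$ eigenvalues $\nu_j$ of $L$.

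On the boundary of the disc, the resolvents of $L$ and of $\operatorname{diag}(H_0-\beta,\beta-\bar H_0)$ differ by $O(U)$. Integrating their traces against a polynomial $f$ gives

$$\sum_jf(\nu_j)=n_a\,[f(\beta)+f(-\beta)]+O(U), \tag{7}$$

uniformly for polynomials of degree at most four with bounded coefficients.

Put $\chi=\max_j|\operatorname{Im}\nu_j|$. For $f=\nu$, Eq. (7) gives $\sum_j\operatorname{Im}\nu_j=O(U)$. Each term is at least $-\sigma$, so $\chi\le C(\sigma+U)$. For $f=\nu^2$ we obtain

$$\sum_j|\nu_j|^2=\operatorname{Re}\sum_j\nu_j^2+2\sum_j(\operatorname{Im}\nu_j)^2\le C(\beta^2+\chi^2+U).$$

Finally, take $f=(\nu^2-\beta^2)^2$, for which the right side of (7) is $O(U)$. The zero eigenvalue contributes $\beta^4$ to the sum. Every eigenvalue satisfies

$$\operatorname{Re}f(\nu_j)\ge-(\operatorname{Im}\nu_j^2)^2\ge-4\chi^2|\nu_j|^2 .$$

Hence $\beta^4\le C(U+\chi^2\beta^2+\chi^4)$. We absorb the middle term using $C\chi^2\beta^2\le\frac12\beta^4+\frac12C^2\chi^4$, and the bound on $\chi$ then gives (6). $\blacksquare$

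## 4. Bifurcations from an exceptional point of arbitrary order

Throughout this section, $\tilde b$ has a single Jordan block of size $n$.

### 4.1. Expansions for nonlinear modes

Let $H_0\mathbf e_1=0$ and $H_0\mathbf e_j=\mathbf e_{j-1}$ for $2\le j\le n$. Let $\ell_j$ be the dual row vectors, chosen to vanish on the other root subspaces. Put

$$\varphi(x)=\sum_{j=1}^nx^{j-1}\mathbf e_j,\qquad \psi(x)=\sum_{j=1}^nx^{n-j}\ell_j .$$

Then $(x-H_0)\varphi(x)=x^n\mathbf e_n$ and $\psi(x)(x-H_0)=x^n\ell_1$. Inverting the Jordan block gives

$$(x-H_0)^{-1}=x^{-n}\varphi(x)\psi(x)+R(x), \tag{8}$$

where $R$ is analytic at zero. The nonlinearity will enter through the polynomials

$$\tau(x,y,x_1,x_2)=\psi(x)\,\Gamma\big(\bar\varphi(y),\varphi(x_1),\varphi(x_2)\big),\qquad g(\beta)=\tau(\beta,\beta,\beta,\beta)=g_0+g_1\beta+\dots \tag{9}$$

The following is the standard Lyapunov–Schmidt reduction (cf. [7, 8]), in the form we need.

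**Proposition 2.** *Up to a phase, small modes correspond one-to-one to small solutions $(\beta,\rho)$, $\rho>0$, of*

$$\beta^n=\rho\,h(\beta,\rho), \tag{10}$$

*where $h$ is analytic and $h(\beta,0)=g(\beta)$. The mode is $\mathbf w=\sqrt\rho\,[\varphi(\beta)+O(\rho)]$, so $U\asymp\rho$. If $G(V)\subset V$ and the chain lies in $V$, then $h$ is real and $\mathbf w\in V$.*

**Proof of Proposition 2.** By (8), $R(x)(x-H_0)=I-\varphi(x)\ell_1$ and $(x-H_0)R(x)=I-\mathbf e_n\psi(x)$. Hence (2) is equivalent to

$$\mathbf w=u\varphi(\beta)+R(\beta)G(\mathbf w),\qquad \beta^nu=\psi(\beta)G(\mathbf w),$$

where $u=\ell_1\mathbf w$. By the implicit function theorem, the first equation has a unique small solution $\mathbf w(u,\beta)$, which vanishes for $u=0$. We fix the phase by taking $u>0$. For real $u$ the solution is analytic and odd in $u$, so the second equation becomes (10) with $\rho=u^2$.

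Under the symmetry assumptions, the first equation can be solved within $V$, and $\psi(\beta)$ is real on $V$. $\blacksquare$

If $h$ is real and $g_0\neq0$, the modes are given by the analytic curve $\rho=\beta^n/g_0+O(\beta^{n+1})$ wherever $\rho>0$. For $n=2$ this justifies the expansion of [6].

### 4.2. Expansions for the stability eigenvalues

**Proposition 3.** *Let $\tau_k$ be the lowest nonzero homogeneous part of $\tau$, of degree $k<n$. Consider a sequence of modes with $\rho,\beta\to0$ and nonzero real numbers $\varepsilon\to0$ such that*

$$\beta/\varepsilon\to\beta_*,\qquad\rho/\varepsilon^{n-k}\to\rho_*,\qquad\rho^2/\varepsilon^n\to0 .$$

*Then the $2n$ eigenvalues of $L$ near zero, divided by $\varepsilon$, converge to the roots of*

$$p(z)=\det\begin{pmatrix}X^n-2t(X,\beta_*,\beta_*,X)&-t(X,Y,\beta_*,\beta_*)\\-\bar t(Y,X,\beta_*,\beta_*)&Y^n-2\bar t(Y,\beta_*,\beta_*,Y)\end{pmatrix}, \tag{11}$$

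*where $t=\rho_*\tau_k$, $X=\beta_*+z$ and $Y=\beta_*-z$.*

**Proof of Proposition 3.** Put $x=\beta+\nu$ and $y=\beta-\nu$. Then $\det(\nu-L)=(-1)^N\det(Z-M)$, where

$$Z=\operatorname{diag}(x-H_0,\ y-\bar H_0),\qquad M=\begin{pmatrix}A&B\\\bar B&\bar A\end{pmatrix}=O(\rho).$$

By (8), $Z^{-1}=\Phi\Delta^{-1}\Psi+\mathcal R$, with

$$\Phi=\operatorname{diag}(\varphi(x),\bar\varphi(y)),\quad \Psi=\operatorname{diag}(\psi(x),\bar\psi(y)),\quad \Delta=\operatorname{diag}(x^n,y^n),\quad \mathcal R=\operatorname{diag}(R(x),\bar R(y)).$$

The identity $\det(I-M_1M_2)=\det(I-M_2M_1)$ gives

$$\det(Z-M)=\frac{\det Z}{\det\Delta}\,\det(I-\mathcal RM)\,\det\big[\Delta-\Psi M(I-\mathcal RM)^{-1}\Phi\big].$$

The first two factors are analytic and nonzero for small $\nu$. By Proposition 2, uniformly in such $\nu$,

$$\Psi M(I-\mathcal RM)^{-1}\Phi=\rho\begin{pmatrix}2\tau(x,\beta,\beta,x)&\tau(x,y,\beta,\beta)\\\bar\tau(y,x,\beta,\beta)&2\bar\tau(y,\beta,\beta,y)\end{pmatrix}+O(\rho^2).$$

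Now set $\nu=\varepsilon z$. The third factor, divided by $\varepsilon^{2n}$, converges to $p(z)$ locally uniformly. Since $p$ has degree $2n$, Hurwitz's theorem completes the proof. $\blacksquare$

If $\varepsilon=\beta$, then (11) takes the form

$$p(z)=E(z)\bar E(-z)-Q(z)\bar Q(-z), \tag{12}$$

$$E(z)=(1+z)^n-2t(1+z,1,1,1+z),\qquad Q(z)=t(1+z,1-z,1,1).$$

Below we write $s=z^2$ and $(1+z)^n=C_n(s)+zS_n(s)$.

### 4.3. Exceptional points of orders three, four and five

**Proposition 4.** *Inequality (5) holds for $n=3,4,5$.*

**Proof of Proposition 4.** Otherwise there is a sequence of modes with $\beta\to0$, $\rho=o(|\beta|^{r_n})$ and $\sigma=o(|\beta|)$. We may assume that $\beta$ has constant sign.

Since $2r_n\ge n$, we have $\rho^2=o(|\beta|^n)$, and (10) gives $\rho g(\beta)=\beta^n(1+o(1))$. Let $g_k$ be the first nonzero coefficient of $g$. Then $\rho/\beta^{n-k}\to1/g_k$, which forces $n-k>r_n$. So either $k=0$, or $k=1$ and $n\in\{4,5\}$.

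Because $g_0=\tau(0,0,0,0)$, in both cases $k$ is also the lowest degree in $\tau$. Proposition 3 therefore applies with $\varepsilon=\beta$ and $t(1,1,1,1)=1$.

The condition $\sigma=o(|\beta|)$ places all roots of (12) in one of the closed half-planes $\pm\operatorname{Im}z\ge0$. The polynomial $p$ differs from $(1-z^2)^n$ by terms of degree at most $n+k\le2n-2$, so its roots sum to zero. Hence **all roots are real**. We show that this is impossible.

*Case $k=0$.* Here $t=1$ and

$$p=(1-s)^n-4C_n(s)+3=(-1)^ns\,f(s).$$

The monic polynomial $f$ has $n-1$ nonnegative roots with sum $n$. By the inequality of arithmetic and geometric means, their product is at most

$$\Big(\frac n{n-1}\Big)^{n-1}<3. \tag{13}$$

However, the coefficient of $s$ in $p$ shows that the product equals $n(2n-1)\ge15$.

*Case $k=1$.* Write $t=t_0x+t_1y+t_2(x_1+x_2)$, where $t_0+t_1+2t_2=1$, and put $a=2(t_0+t_2)$. Then $E=(1+z)^n-2-az$ and $Q=1+(a-1)z$, so

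$$p=(1-s)^n-4C_n(s)+3+z\big[\bar a(1+z)^n-a(1-z)^n\big]+(a-\bar a)z+(1-a-\bar a)s .$$

The coefficient of $z^3$ is $\binom n2(\bar a-a)$. It must be real, so $a$ is real. Again $p=(-1)^nsf(s)$, now with

$$f=s^3-4s^2+(2+8a)s-(27-6a)\qquad(n=4), \tag{14}$$

$$f=s^4-5s^3+(10-2a)s^2-(20a-10)s+44-8a\qquad(n=5).$$

The roots of $f$ are nonnegative with sum $n$, so (13) applies.

For $n=4$, it gives $a>4$. The sum of pairwise products of the roots then exceeds $34$, although it is at most $4^2/2$.

For $n=5$, nonnegativity of the roots gives $a\le5$. Their product is then at least $4$, contradicting (13). $\blacksquare$

This completes the proof of part (i). Since $r_n<n$ for $n\ge3$, it has the following consequence: *if $n\ge3$ and $g_0\ne0$, every small mode is unstable, with $\sigma\ge cU^{1/n}$.*

### 4.4. Example: triple points of the quadrimer

Consider the quadrimer of [2, 6], with Kerr nonlinearity and

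$$H=\begin{pmatrix}i\gamma_1&1&0&0\\1&i\gamma_2&1&0\\0&1&-i\gamma_2&1\\0&0&1&-i\gamma_1\end{pmatrix}.$$

Here $\mathcal P$ reverses the order of the sites, and

$$\det(x-H)=x^4+(\gamma_1^2+\gamma_2^2-3)x^2+(\gamma_1\gamma_2+1)^2-\gamma_1^2 .$$

At the triple points,

$$\gamma_1^2+\gamma_2^2=3,\qquad \gamma_1\gamma_2+1=\delta\gamma_1,\qquad\delta=\pm1,$$

and $\tilde b=0$ has a single block of size four. These equations exclude $\gamma_1^2=1$. As we shall see, $g_0=0$, so this is a degenerate case.

**Proposition 5.** *At each triple point the small modes form exactly two families, up to a phase. On the first, $b>0$ and $U\asymp b^3$. On the second, $b=O(U)$. Both are unstable, with $\sigma\asymp U^{1/3}$.*

**Proof of Proposition 5.** The recursion

$$\varphi_1=1,\quad\varphi_2=x-i\gamma_1,\quad\varphi_3=(x-i\gamma_2)\varphi_2-\varphi_1,\quad\varphi_4=(x+i\gamma_2)\varphi_3-\varphi_2$$

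gives $(x-H)\varphi=x^4(0,0,0,1)^T$. The coefficients of $\varphi$ thus form a Jordan chain, and

$$\varphi(0)=(1,\,-i\gamma_1,\,-\delta\gamma_1,\,i\delta)^T,\qquad\varphi'(0)=(0,\,1,\,-i(\gamma_1+\gamma_2),\,1-\gamma_1^2)^T .$$

The resolvent (8) is a symmetric matrix, so $\psi(x)=\psi_1(x)\varphi(x)^T+O(x^4)$. The condition $\psi(0)\mathbf e_4=1$ gives $\psi_1(0)=-i\delta$. At $x=0$ we compute

$$\sum_j\varphi_j^3\bar\varphi_j=0,\qquad\sum_j\varphi_j'\varphi_j^2\bar\varphi_j=-\sum_j\varphi_j^3\bar\varphi_j'=i\delta(\gamma_1^2-1)^2 .$$

Therefore

$$\tau=\kappa\,(x-y+x_1+x_2)+\text{terms of higher degree},\qquad\kappa>0. \tag{15}$$

Passing to a chain in $V$ replaces $\varphi$ by $c(x)\varphi$ and $\psi$ by $\psi/c(x)$ modulo $x^4$, for a scalar function $c$ with $c(0)\neq0$. This only multiplies $\kappa$ by $|c(0)|^2$. We may thus assume both that (15) holds and that $h$ is real.

The quadratic part of $\beta^4-\rho h$ is $-\rho(2\kappa\beta+h_1\rho)$ for some real $h_1$. This form is nondegenerate and indefinite. By the Morse lemma, the solutions of (10) form two smooth curves crossing at the origin. On one of them $\rho=\beta^3(1+o(1))/(2\kappa)$, and on the other $\beta=O(\rho)$. Exactly one half of each curve has $\rho>0$.

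For the first family, apply Proposition 3 with $\varepsilon=\beta$. This gives (14) with $a=2$, that is,

$$p=s(s-1)(s^2-3s+15).$$

For the second family, take $\varepsilon=\rho^{1/3}$, $\beta_*=0$ and $\rho_*=1$. Then (11) gives

$$p=z^2(z^6-12\kappa^2).$$

Both polynomials have roots in each open half-plane $\pm\operatorname{Im}z>0$. In both cases their roots describe all eight eigenvalues of $L$, and $\varepsilon\asymp U^{1/3}$. $\blacksquare$

This proves, in the small-amplitude limit, the instability observed numerically in [6].

## 5. Nonlinearities allowing for stable families

### 5.1. General idea

Let $H$ have real spectrum. Choose a Jordan basis $\mathbf e_1,\dots,\mathbf e_N$ in $V$ that begins with a longest chain of $\tilde b$. In Sections 5.1 and 5.2 all coordinates refer to this basis, so $\mathcal{PT}$ acts by conjugating them.

Let $m$ be the largest of the numbers $1,2,5,6$ that does not exceed $n$. Take $G=\mathcal N(\mathbf q)\mathbf e_m$, where

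$$\mathcal N=\begin{cases}|q_1|^2q_1,&m=1,2,\\ c_1|q_1|^2q_3+c_2q_1^2\bar q_3+c_3\bar q_1q_2^2+c_4|q_2|^2q_1,&m=5,6.\end{cases} \tag{16}$$

The coefficients $c_j$ are real and sum to one. Equation (2) then has the exact family

$$\mathbf w=\sqrt\rho\sum_{j=1}^m\beta^{j-1}\mathbf e_j,\qquad\rho=\beta^{r_n},\qquad\beta>0. \tag{17}$$

The matrices $L_\pm=H-b+A\pm B$ are real. They satisfy $L_-\mathbf w=0$ and $\det(\nu-L)=\det(\nu^2-L_+L_-)$.

**Proposition 6.** *The $c_j$ can be chosen so that, for small $\beta>0$, zero is a simple eigenvalue of $L_+L_-$ and all its other eigenvalues are positive.*

**Proof of Proposition 6.** Both $L_\pm$ preserve the span of $\mathbf e_1,\dots,\mathbf e_m$ and act as $H-b$ on the quotient. The quotient contributes the positive eigenvalues $(\mu-b)^2$, where $\mu\in\operatorname{spec}H$.

On the span, the first $m-1$ rows in each block of the eigenvalue problem for $L$ express the components through the first one, with factors $(\beta\pm\nu)^{j-1}$. The two remaining rows give exactly $p(\nu/\beta)=0$. Here $p$ is (12), with $n$ replaced by $m$, and $t=1$ for $m=1,2$. For $m=5,6$,

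$$t=\tfrac12c_1(x_1^2+x_2^2)+c_2y^2+c_3x_1x_2+\tfrac12c_4y(x_1+x_2). \tag{18}$$

It suffices to arrange that $p=(-1)^msf(s)$, where $f$ has $m-1$ distinct positive roots. For $m=1$ we have $p=-s$, and for $m=2$ we have $p=s(s-6)$.

For $m=5,6$, put $d=2c_2+c_4$. Then

$$E=(1+z)^m-2-(2-d)z-c_1z^2,\qquad Q=1-dz+c_2z^2 .$$

Separating even and odd parts gives

$$p=[C_m-1-(c_1-c_2)s]\,[C_m-3-(c_1+c_2)s]-s\,(S_m-2)(S_m-2+2d).$$

The three numbers

$$\alpha_1=\tbinom m2-c_1+c_2,\qquad\alpha_2=\tbinom m2-c_1-c_2,\qquad\alpha_3=m-2+2d$$

can be prescribed freely.

*Case $m=5$.* We have

$$f=(s^2+10s+3)(s^2+10s+\alpha_3)-(5s+\alpha_1)(5s^2+\alpha_2s-2).$$

The choice $\alpha_1=2$, $\alpha_2=117/7$, $\alpha_3=-8/7$ gives

$$f=s^4-5s^3+\tfrac{58}7s^2-\tfrac{34}7s+\tfrac47=(s-1)(s-2)\big(s^2-2s+\tfrac27\big).$$

Its roots are $1$, $2$ and $1\pm\sqrt{5/7}$.

*Case $m=6$.* We have

$$\begin{aligned}f&=(s^2+15s+\alpha_1)(s^3+15s^2+\alpha_2s-2)-(6s^2+20s+4)(6s^2+20s+\alpha_3)\\&=s^5-6s^4+(\alpha_1+\alpha_2-15)s^3+(15\alpha_1+15\alpha_2-6\alpha_3-426)s^2\\&\qquad+(\alpha_1\alpha_2-20\alpha_3-110)s-2\alpha_1-4\alpha_3 .\end{aligned}$$

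Choose

$$\alpha_1=\tfrac{21}4-\tfrac{45}8\theta,\qquad\alpha_2=\tfrac{43}2+\tfrac{53}8\theta,\qquad\alpha_3=3\theta-\tfrac{21}8 .$$

Comparing coefficients, we find

$$f=(s-\tfrac12)(s-1)(s-\tfrac32)(s^2-3s+\theta)+\tfrac5{64}\,(680-1906\theta-477\theta^2)\,s .$$

The last bracket vanishes for some $\theta\in(0,1)$. For this $\theta$, the quadratic factor has one root in $(0,\frac12)$ and one in $(\frac52,3)$. All five roots of $f$ are therefore positive and distinct. $\blacksquare$

### 5.2. Orbitally stable families

Weak $\mathcal{PT}$ symmetry allows nonlinear damping that vanishes on $V$. We use this freedom to pass from spectral to orbital stability.

**Proposition 7.** *With the coefficients of Proposition 6, the nonlinearity*

$$G(\mathbf q)=\mathcal N(\mathbf q)\mathbf e_m+i\big(|q_1|^2\mathbf q-q_1^2\bar{\mathbf q}\big) \tag{19}$$

*is weakly $\mathcal{PT}$ symmetric, and the modes (17) are orbitally stable for small $\beta>0$.*

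**Proof of Proposition 7.** The added term vanishes on $V$. Hence $G(V)\subset V$, and (17) still solves (2). Write $\xi=\xi_R+i\xi_I$ and keep the matrices $L_\pm$ of Section 5.1. The linearized system is

$$\dot\xi_R=-L_-\xi_I,\qquad\dot\xi_I=L_+\xi_R-2\rho\,\Pi\xi_I,\qquad\Pi\mathbf v=\mathbf v-\frac{v_1}{w_1}\mathbf w .$$

Its characteristic polynomial is $\det(\lambda^2+2\rho\lambda\Pi+L_+L_-)$. Both $\Pi$ and $L_+L_-$ annihilate $\mathbf w$, and $\Pi$ induces the identity on the quotient by $\mathbf w$. The polynomial therefore equals

$$\lambda^2\prod_{j=2}^N(\lambda^2+2\rho\lambda+\Lambda_j),$$

where $\Lambda_j>0$ are the nonzero eigenvalues of $L_+L_-$. All its nonzero roots have negative real part.

In the region $q_1\ne0$, the variable $\mathbf q\,e^{-i\arg q_1}$ obeys a smooth autonomous system of real dimension $2N-1$. The modes (17) form a curve of equilibria of this system. Factoring out the phase removes one zero eigenvalue, so the remaining one is simple.

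We now use the generalized principle of linearized stability (see [14]). It states that an equilibrium on a $C^1$ curve of equilibria is Lyapunov stable if zero is a simple eigenvalue of the Jacobian and all other eigenvalues have negative real part. This gives orbital stability. $\blacksquare$

Since $U\asymp\beta^{r_n}$ on (17), part (ii) follows.

### 5.3. Example: Kerr lattices

We now fix the Kerr nonlinearity and design the linear couplings instead. Components again refer to lattice sites, and $\mathcal P$ reverses their order.

**Proposition 8.** *Let $n=5$ or $6$. There are an even $N$ and a symmetric, $\mathcal{PT}$-symmetric $N\times N$ matrix $H$ with the following properties. Its spectrum is real, and zero has a single Jordan block of size $n$. The Kerr lattice has a spectrally stable family with $U\asymp b^{n-2}$, $b\to+0$, for which all nonzero eigenvalues of $L$ are real and simple.*

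**Proof of Proposition 8.** *Step 1: prescribing overlaps.* For $\mathbf e_1,\dots,\mathbf e_n\in V$, consider

$$J_{jk}=\mathbf e_j^T\mathbf e_k,\qquad K_{jkl;m}=\sum_{\alpha=1}^N(\mathbf e_j)_\alpha(\mathbf e_k)_\alpha(\mathbf e_l)_\alpha\overline{(\mathbf e_m)_\alpha}.$$

We claim that, with $N$ free, $J$ can be any real symmetric matrix and, simultaneously, $K$ can be any real array symmetric in $j,k,l$.

On one mirror pair of sites, the $n$ vectors have entries $v_j$ and $\bar v_j$, with arbitrary $v\in\mathbb C^n$. The contribution of this pair to $(J,K)$ is

$$\big(2\operatorname{Re}v_jv_k,\ 2\operatorname{Re}v_jv_kv_l\bar v_m\big).$$

Attainable values can be added by adjoining sites. They can be negated by the substitution $v\to iv$. Real rescaling sends $(J,K)$ to $(\lambda^2J,\lambda^4K)$. Together with $(J,K)$, we can therefore attain

$$(\lambda^2J,\lambda^4K)-4\big(\tfrac14\lambda^2J,\tfrac1{16}\lambda^4K\big)=\big(0,\tfrac34\lambda^4K\big),$$

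$$16\big(\tfrac14\lambda^2J,\tfrac1{16}\lambda^4K\big)-(\lambda^2J,\lambda^4K)=(3\lambda^2J,0).$$

So the attainable values form a real linear space. The functions $\operatorname{Re}v_jv_k$ with $j\le k$, and $\operatorname{Re}v_jv_kv_l\bar v_m$ with $j\le k\le l$, are linearly independent, because they involve distinct monomials in $v,\bar v$. This proves the claim.

*Step 2: the matrix $H$.* Prescribe $J_{jk}=\delta_{j+k,n+1}$, which makes the $\mathbf e_j$ linearly independent. Define $H\mathbf e_1=0$ and $H\mathbf e_j=\mathbf e_{j-1}$. On their span, $H$ is symmetric with respect to the bilinear form $\mathbf u^T\mathbf v$.

This form is real and nondegenerate on $V$ and on the span. The orthogonal complement of the span in $V$ thus has an orthogonal basis. Let $H$ be diagonal in that basis, with distinct positive eigenvalues $\mu_j$. The complex-linear extension of $H$ is symmetric and commutes with $\mathcal{PT}$.

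We have $\ell_j=\mathbf e_{n+1-j}^T$, so $\psi=\varphi^T$ and

$$\tau=\sum K_{jkl;m}\,x^{j-1}x_1^{k-1}x_2^{l-1}y^{m-1}.$$

By Step 1, $\tau$ can be any real quadratic form that is symmetric in $x,x_1,x_2$.

*Step 3: the choice of $\tau$.* Formulas (9) for $g$ and (11) for $p$ use $\tau$ only on the plane $x+y=x_1+x_2$. Let $\Sigma_1,\Sigma_2$ be the first two elementary symmetric functions of $x,x_1,x_2$. On this plane,

$$x_1+x_2=\tfrac12(\Sigma_1+y),\qquad x_1x_2=\Sigma_2-\tfrac14(\Sigma_1^2-y^2).$$

We can therefore choose $\tau$ to agree on the plane with the form (18), taking the coefficients found in Proposition 6.

*Step 4: existence and stability.* Now $g(\beta)=\beta^2$ and $h$ is real. Substituting $\rho=\beta^{n-2}\eta$ in (10) gives $1=\eta+O(\beta^{n-4})$, with a remainder analytic in $(\beta,\eta)$. The implicit function theorem yields a family in $V$ with $\rho=\beta^{n-2}(1+O(\beta))$.

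Since $n\ge5$, we have $\rho^2=o(\beta^n)$. Proposition 3 applies with $\varepsilon=\beta$ and gives the polynomial $p=(-1)^nsf(s)$ of Proposition 6.

The Kerr nonlinearity satisfies $G(\mathcal{PT}\mathbf q)=\mathcal{PT}G(\mathbf q)$. In a basis of $V$, the matrices $L_\pm$ are therefore real, and again $\det(\nu-L)=\det(\nu^2-L_+L_-)$. Of the eigenvalues of $L_+L_-$:

- $n$, after division by $\beta^2$, converge to the distinct roots of $sf(s)$;
- the others converge to the distinct positive numbers $\mu_j^2$.

Each eigenvalue thus lies alone in a disc centered on the real axis, and so is real and simple. The one corresponding to $s=0$ is exactly zero by phase invariance. All the others are positive. $\blacksquare$

This proves part (iii) and completes the proof of the Theorem.

## 6. Conclusion

We have determined how fast the propagation constant of a stable nonlinear mode can depart from an exceptional point of any order. The generic law $U^{1/n}$ implies instability as soon as $n\ge3$. The best law compatible with stability is $U^{1/2}$ for orders two to four, $U^{1/3}$ for order five, and $U^{1/4}$ for all higher orders. A stable mode can thus be shifted further than any stable linear perturbation of the same size would allow, but never beyond the fourth root. The same analysis settles the local bifurcation problem at the triple points of the quadrimer.

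These results have three limitations.

1. At a single block of size $n\ge3$, stable small modes require $g_0=0$, and hence a tuned nonlinearity or tuned couplings.
2. In the Kerr lattices of Proposition 8 the couplings are not restricted to nearest neighbors, and only spectral stability is proved.
3. If $\tilde b$ has several blocks and the largest has size $n=3$, $4$ or $5$, the optimal exponent remains open. For $H$ with real spectrum, Section 3 and Proposition 7, which allow any number of blocks, place it between $1/\min(n,4)$ and $1/r_n$.
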